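\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmAK}{Theorem (Angenent--Knopf)}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Ricci Shrinkers with Small Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gradient shrinking Ricci soliton with sufficiently small Ricci
curvature is flat. We show that the corresponding statement for the
scalar curvature is false in every dimension $n\geq 5$, even under
uniform bounds on the entropy and the Ricci tensor. The
counterexamples come from solitons of Angenent and Knopf, whose
curvature we estimate sharply. We also determine what survives of the
gap: the product $\sup R\cdot\sup|Rm|$ has a positive lower bound
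depending only on $n$, and no smaller power of $\sup|Rm|$ will do.
\end{abstract}

\section{Introduction}

This paper concerns the question of how small the scalar curvature of
a nonflat shrinking Ricci soliton can be. We write $Rm$, $Rc$ and $R$
for the Riemann, Ricci and scalar curvatures, and
$\triangle_f=\triangle-\nabla f\cdot\nabla$ for the Laplacian of the
measure $e^{-f}dv_g$.

\begin{definition}
A \emph{shrinker} is a complete connected Riemannian manifold $(M^n,g)$
with a smooth function $f$ such that
\[
Rc+\nabla^2f=\tfrac12 g,\qquad R+|\nabla f|^2=f .
\]
Its \emph{entropy} is $\mu=\log\big((4\pi)^{-n/2}\int_Me^{-f}dv_g\big)$.
\end{definition}

The only flat shrinker is the Gaussian soliton on $\mathbb R^n$, and
several gap theorems separate it from all the others. Yokota \cite{Y}
proved a gap for the entropy. Munteanu and M.-T.~Wang \cite{MW} proved
that a shrinker with $|Rc|\leq\frac1{100n^2}$ is flat, and Chan and
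Y.~Zhang \cite{CZ} have recently localized this result. The
\emph{scalar curvature gap problem} asks whether the Ricci tensor can be
replaced here by its trace. That is, is there $\epsilon>0$, depending
on $n$ and possibly on a lower bound for $\mu$, such that $R\leq\epsilon$
forces a shrinker to be flat?

The answer is known to be positive under various additional hypotheses.
For $n\leq3$ it follows from the classification of shrinkers.
B.~Wang \cite{W} and S.~Zhang \cite{ZS} obtained gaps which depend on a
bound for the sectional curvature and on a noncollapsing constant.
Li, Li and Wang \cite{LLW} proved a local gap, depending on the
entropy, for closed shrinkers. Recently J.~Zhang \cite{ZJ} proved a gap
depending only on $n$ for all K\"ahler shrinkers. Our main result is
that in general there is no gap.

\begin{theorem}\label{main}
For each $n\geq5$ there is $C=C(n)$ with the following property. For
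every $\epsilon>0$ there is a nonflat shrinker on
$\mathbb R^{n-2}\times S^2$ such that
\[
0\leq R<\epsilon,\qquad |Rc|\leq C,\qquad \mu\geq-C,\qquad
\sup R\cdot\sup|Rm|\leq C .
\]
If $n\leq9$ it can be taken asymptotically conical.
\end{theorem}

\begin{remark}
Thus the K\"ahler hypothesis in \cite{ZJ} cannot be dropped, and the
sectional curvature bound in \cite{W} and \cite{ZS} cannot be weakened
to a Ricci bound. Moreover every shrinker of bounded curvature satisfies
$2\int|Rc|^2e^{-f}dv_g=\int Re^{-f}dv_g$. So along our examples
$Rc\to0$ in $L^s(e^{-f}dv_g)$ for every $s<\infty$, and the supremum
norm in \cite{MW} cannot be replaced by any of these norms. We make no
claim about $n=4$.
\end{remark}

The manifolds we use are not new. They were constructed by Angenent and
Knopf in order to show that Ricci flow can continue in many ways through
a singularity. Let $p_1,p_2\geq2$, put $m=p_1+p_2$ and $n=m+1$, and
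consider smooth metrics on $\mathbb R^{p_1+1}\times S^{p_2}$ of the form
\begin{equation}\label{ansatz}
g=dr^2+a_1(r)^2g_{S^{p_1}}+a_2(r)^2g_{S^{p_2}},\qquad f=f(r),
\qquad 0\leq r<\infty .
\end{equation}
Smoothness gives $a_1(0)=a_2'(0)=f'(0)=0$, $a_1'(0)=1$ and $a_2(0)>0$.
The following is \cite[Theorem B]{AK}, in our normalization.

\begin{thmAK}
If $m\leq8$, there is a sequence of shrinkers $(g_j,f_j)$ of the form
\eqref{ansatz} for which the limits
\[
\omega_{i,j}=\lim_{r\to\infty}\frac{(p_i-1)r^2}{a_{i,j}(r)^2},\qquad i=1,2,
\]
exist, are positive, and satisfy $\omega_{i,j}\to m-1$ as $j\to\infty$.
\end{thmAK}

In other words the asymptotic cones converge to the Ricci-flat cone over
$S^{p_1}\times S^{p_2}$. We use nothing from \cite{AK} beyond this
statement. From this information at infinity we derive curvature
estimates on the whole manifold, including the region where the
curvature blows up.

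\begin{theorem}\label{est}
Let $m\leq 8$, let $(g_j,f_j)$ be any sequence as above, and let
$\delta_j=a_{2,j}(0)$. Then $\delta_j\to0$, and there is $C=C(p_1,p_2)$
such that for all large $j$
\[
R\leq C\delta_j^2,\qquad |Rc|\leq C,\qquad |Rm|\leq C\delta_j^{-2},
\qquad \mu\geq-C .
\]
\end{theorem}

Finally we show that the last inequality in Theorem \ref{main} is the
best possible.

\begin{theorem}\label{gap}
A shrinker with $|Rm|\leq K$ satisfies $|Rc|^2\leq2KR$. Consequently
every nonflat shrinker of bounded curvature satisfies
\[
\sup R\cdot\sup|Rm|\geq\frac{1}{2\cdot10^4\,n^4}.
\]
\end{theorem}

\begin{remark}
Estimates of this form, and the gap for this product, are due to
B.~Wang \cite{W} with constants depending on noncollapsing. We include a
short proof which needs no such assumption.
\end{remark}

\begin{corollary}\label{cor}
Let $n\geq5$ and $\theta\geq0$. The infimum of
$\sup R\cdot(\sup|Rm|)^\theta$ over all nonflat $n$-dimensional
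shrinkers of bounded curvature is positive if and only if $\theta\geq1$.
\end{corollary}

\section{Proof of Theorem \ref{est}}

We will work inward from infinity to see that the solitons converge to
the cone, and then outward from $r=0$ to find the rate. Every shrinker
has $R\geq0$ by Chen \cite{C}, so $R\leq f$ and $\sqrt f$ is
$\frac12$-Lipschitz. We also use the standard identities
\begin{equation}\label{id}
\nabla R=2Rc(\nabla f),\qquad \triangle_ff=\tfrac n2-f,\qquad
\triangle_fR=R-2|Rc|^2 .
\end{equation}

We suppress the index $j$. The letters $c,C$ denote positive constants
depending only on $p_1,p_2$, and sums run over $i=1,2$. Put
\[
\phi=f',\qquad x_i=a_i'/a_i,\qquad H=\sum p_ix_i,\qquad
b_i=a_i/\sqrt{p_i-1}.
\]
Let $\rho_0,\rho_1,\rho_2$ be the eigenvalues of $Rc$ in the radial
direction and along the two spheres, so that $R=\rho_0+\sum p_i\rho_i$.
The soliton equation and the Gauss equation read
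\begin{align}
\rho_0&=\tfrac12-\phi'=-H'-\sum p_ix_i^2,\label{r0}\\
\rho_i&=\tfrac12-\phi x_i=b_i^{-2}-x_i'-Hx_i\qquad(i=1,2),\label{ri}\\
R-2\rho_0&=\sum p_i\rho_i-\rho_0
=\sum p_ib_i^{-2}-H^2+\sum p_ix_i^2.\label{gauss}
\end{align}
Let $W=a_1^{p_1}a_2^{p_2}e^{-f}$ be the weighted area density and let
$\xi=W'/W=H-\phi$. Then
\begin{equation}\label{div}
\xi'=-\tfrac12-\sum p_ix_i^2,\qquad
(Wx_i)'=W\big(b_i^{-2}-\tfrac12\big),\qquad
(W\phi)'=W\big(\tfrac n2-f\big).
\end{equation}
The curvature operator is diagonal, with entries
$\sigma_i=a_i^{-2}-x_i^2$, $-x_1x_2$ and
\begin{equation}\label{rad}
-a_i''/a_i=\rho_i-(p_i-1)\sigma_i+p_{3-i}x_1x_2 .
\end{equation}
In particular
\begin{equation}\label{rm}
|Rm|\leq C\big(|\sigma_1|+|\sigma_2|+|x_1x_2|+|Rc|\big).
\end{equation}

We begin with the behavior of a single soliton at infinity.

\begin{lemma}\label{inf}
For fixed $j$ we have $\phi/r\to\frac12$, $rx_i\to1$ and $Rc\to0$ as
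$r\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{div}, $\xi'\leq-\frac12$, so $W$ has Gaussian decay and $Wx_i$
has a limit at infinity. This limit is zero. Otherwise $x_i$ would tend
to $\pm\infty$, whereas $a_i/r$ has a positive limit. Hence
\[
x_i(r)=\frac1{W(r)}\int_r^\infty W\big(\tfrac12-b_i^{-2}\big).
\]
Since $\xi$ is decreasing, $\int_r^\infty W\leq W(r)/|\xi(r)|$ for large
$r$, and so $x_i=O(1/r)$. Therefore $\xi'\to-\frac12$ and
$\xi/r\to-\frac12$. From $(W/\xi)'=W(1-\xi'/\xi^2)$ we get
$\int_r^\infty W\sim W/|\xi|$. Thus $rx_i\to1$ and
$\phi/r=(H-\xi)/r\to\frac12$. Now \eqref{ri} gives $\rho_1,\rho_2\to0$,
and \eqref{gauss} gives $\rho_0\to0$.
\end{proof}

Next we let $j$ tend to infinity.

\begin{lemma}\label{conv}
As $j\to\infty$ we have $\sup R\to0$ and $f(0)\to0$. Moreover, for each
$r_0>0$, uniformly on $[r_0,\infty)$,
\begin{equation}\label{limit}
\phi/r\to\tfrac12,\qquad rx_i\to1,\qquad b_i/r\to(m-1)^{-1/2},
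\qquad r^2|Rc|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Where $\phi>0$, define $\tau$ by $d\tau=dr/\phi$ and write
$D=d/d\tau=\phi\,d/dr$. Put
\[
u=\phi^2,\qquad A_i=u/b_i^2,\qquad P_i=\phi x_i=\tfrac12-\rho_i .
\]
Equations \eqref{r0}--\eqref{gauss} become, for $i=1,2$,
\begin{equation}\label{sys}
\begin{aligned}
Du&=(1-2\rho_0)u, &\qquad DA_i&=2A_i(\rho_i-\rho_0),\\
D\rho_i&=u\rho_i-G_i, &\qquad \rho_0&=p_1\rho_1+p_2\rho_2-G_0/u,
\end{aligned}
\end{equation}
where
\begin{align*}
G_i&=A_i+P_i\big(\tfrac12-\rho_0-p_1P_1-p_2P_2\big),\\
G_0&=\sum p_iA_i-\Big(\sum p_iP_i\Big)^2+\sum p_iP_i^2 .
\end{align*}
This is a smooth autonomous system for $(u,A_1,A_2,\rho_1,\rho_2)$ on
$\{u>0\}$. Let $A_*=(m-1)/4$. The functions $G_0,G_1,G_2$ vanish when
$A_1=A_2=A_*$ and $\rho_0=\rho_1=\rho_2=0$. So these values, with $u$ a
multiple of $e^\tau$, give a solution. It represents the Ricci-flat cone.

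Let $z=\max_i|A_i-A_*|$ and $\rho=\max(|\rho_0|,|\rho_1|,|\rho_2|)$. By
Lemma \ref{inf}, $z$ has a limit $\kappa_j$ as $r\to\infty$, and
$\kappa_j\to0$ because $\omega_{i,j}\to m-1$. Let $L$ be a large
constant. For large $j$, let $[r_1,\infty)$ be the maximal interval on
which
\[
\phi\geq\sqrt L,\qquad z\leq1,\qquad\rho\leq\tfrac14,
\]
and let $N$ be the supremum of $z+\rho$ on it. There $|G_i|\leq CN$ for
$i=0,1,2$. Also $Du\geq u/2$, so that $u$ is increasing and
\begin{equation}\label{int}
\int_{r\geq r_1}\frac{d\tau}{u}\leq\frac2{u(r_1)} .
\end{equation}
We use the following observation on $[r_1,\infty)$:
\begin{equation}\label{obs}
DY=uY-G\ \text{ and }\ \lim_{r\to\infty}Y=0
\quad\Longrightarrow\quad |Y|\leq\frac{\sup|G|}{u}.
\end{equation}
Indeed, if $u|Y|>\sup|G|$ at some point, then $|Y|$ increases from that
point on. Applying \eqref{obs} to $\rho_1,\rho_2$, and then using the
formula for $\rho_0$, we get $\rho\leq CN/u$. Integrating the equation
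for $A_i$ from infinity gives $z\leq\kappa_j+CN/L$. Hence
$N\leq\kappa_j+CN/L$. Fixing $L$ large we conclude that
\[
N\leq2\kappa_j,\qquad z+u\rho\leq C\kappa_j\quad\text{on }[r_1,\infty).
\]
For large $j$ the bounds on $z$ and $\rho$ defining $r_1$ are therefore
strict. Since $\phi(0)=0$, it follows that $r_1>0$ and $u(r_1)=L$.

The data at $r_1$ thus converge to those of the cone solution. Fix a
small $\eta>0$ and solve \eqref{sys} backwards from $r_1$. By continuous
dependence on the data, for large $j$ there is $r_\eta>0$ with
$u(r_\eta)=\eta$ such that $\phi>0$ on $[r_\eta,\infty)$ and
\begin{equation}\label{out}
\sup_{[r_\eta,\infty)}(z+u\rho)\to0\qquad(j\to\infty).
\end{equation}

It remains to see that the region $r\leq r_\eta$ is small. We have
\[
f(r_\eta)=\eta+o(1),\qquad
\xi(r_\eta)=\frac{m}{2\sqrt\eta}-\sqrt\eta+o(1).
\]
On $I=[r_\eta-1,r_\eta]\cap(0,\infty)$ the Lipschitz bound gives
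$|\phi|\leq\sqrt f\leq1$. As $\xi$ is decreasing, $H\geq\xi-1>0$ on $I$,
and so $\xi'\leq-H^2/m\leq-(\xi-1)^2/m$. This says that
$\big((\xi-1)^{-1}\big)'\geq1/m$ on $I$. Therefore
\[
\min(1,r_\eta)\leq\frac{m}{\xi(r_\eta)-1}\leq3\sqrt\eta<1,
\]
that is, $r_\eta\leq3\sqrt\eta$. Using the Lipschitz bound again,
$R\leq f\leq9\eta$ on $[0,r_\eta]$. Since $\eta$ is arbitrary, this and
\eqref{out} prove that $\sup R\to0$ and $f(0)\to0$.

Finally, \eqref{r0} and \eqref{out} give
$\phi=\sqrt\eta+(\frac12+o(1))(r-r_\eta)$ on $[r_\eta,\infty)$. Letting
$\eta\to0$ we see that $\phi/r\to\frac12$ uniformly on $[r_0,\infty)$.
The other limits in \eqref{limit} now follow from \eqref{out}.
\end{proof}

We turn to the region near $r=0$. Write $\delta=a_2(0)$.

\begin{lemma}\label{core}
We have $\delta\to0$. If $0<r_0\leq\frac1{10}$ and $j$ is large
depending on $r_0$, then on $(0,r_0]$
\begin{gather*}
0<\phi\leq Cr,\qquad 0<x_i\leq C/r,\qquad
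cr\leq a_1\leq2r,\qquad \max(\delta,cr)\leq a_2\leq\delta+2r,\\
|Rc|\leq C,\qquad |Rm|\leq C\delta^{-2}.
\end{gather*}
The constants do not depend on $r_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{conv}, for large $j$ we have $R\leq1$, $\xi(r_0)>0$,
$a_i(r_0)\leq r_0$, and $f\leq r_0^2$ on $[0,r_0]$. Since $\xi$ is
decreasing, $W$ is increasing on $(0,r_0]$. Both $W\phi$ and $Wx_i$
vanish in the limit $r\to0$. Integrating \eqref{div} from $0$ therefore
gives
\[
0<\phi\leq nr/2,\qquad x_i\geq-r/2 .
\]
Hence $a_i\leq a_i(r_0)e^{r_0^2/4}\leq2r_0$. In particular
$\delta\leq2r_0$ for large $j$, and as $r_0$ is arbitrary, $\delta\to0$.
We also get $b_i^{-2}-\frac12\geq\frac12a_i^{-2}$, so $x_i>0$ by
\eqref{div}.

By \eqref{ri} and \eqref{rad},
\[
a_ia_i''\leq(p_i-1)\big(1-a_i'^2\big)+\phi a_ia_i' .
\]
As $\phi a_i\leq1$, the right side is negative where $a_i'=2$. So
$0<a_i'<2$, which gives the upper bounds on $a_i$, and $a_2\geq\delta$.

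For the lower bounds let $s(r)=\min(a_1,a_2)\leq2r$. On the interval
$[r-s/4,r]$ each $a_i$ is at least $a_i(r)/2$, and $f$ is increasing, so
$W\geq2^{-m}W(r)$ there. Then \eqref{div} gives $x_i\geq cs/a_i^2$ at
$r$, that is, $a_i'\geq cs/a_i$. So the Lipschitz function $s$ has
$s'\geq c$ almost everywhere, and $s\geq cr$.

It follows that $x_i\leq2/a_i\leq C/r$. By \eqref{ri}, $\rho_1$ and
$\rho_2$ are bounded, and hence so is $\rho_0=R-\sum p_i\rho_i$. From
\eqref{div} we also have $x_2\leq Cr/\delta^2$. Thus $x_1x_2$ and
$|\sigma_2|=|1-a_2'^2|/a_2^2$ are at most $C\delta^{-2}$. Finally
$\sigma_1'=2x_1(-a_1''/a_1-\sigma_1)$, so by \eqref{rad}
\[
\big(a_1^{2p_1}\sigma_1\big)'
=\frac1{p_1}\big(a_1^{2p_1}\big)'\,(\rho_1+p_2x_1x_2).
\]
As $a_1$ is increasing, $|\sigma_1|\leq C\delta^{-2}$. Now apply
\eqref{rm}.
\end{proof}

The Ricci tensor is not small near $r=0$, since $\rho_2(0)=\frac12$. To
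estimate $R$ we need to know how quickly the two spheres come into
balance. Define
\[
\ell=\log(b_1/b_2),\qquad w=(b_1^{p_1}b_2^{p_2})^{1/m},\qquad
k=p_1p_2/m .
\]
Then $H=mw'/w$, $\ \sum p_ix_i^2=H^2/m+k\ell'^2$ and
$\rho_1-\rho_2=-\phi\ell'$. The function $\ell$ is a damped oscillator.
This structure, and energies like the one below, are familiar from the
work of B\"ohm \cite{B} and Dancer, Hall and Wang \cite{DHW}, and the
oscillation drives the construction in \cite{AK}. What we need is a
decay rate which is uniform in $j$.

\begin{lemma}\label{decay}
There is $r_0=r_0(p_1,p_2)\in(0,\frac1{10}]$ such that for large $j$
\begin{align}
\ell^2+r^2\ell'^2&\leq C(\delta/r)^{5/2}
&&\text{on }[\delta,r_0],\label{d1}\\
(\rho_1-\rho_2)^2&\leq C\delta^{5/2}
&&\text{on }[r_0,\infty).\label{d2}
\end{align}
\end{lemma}

\begin{proof}
Let
\[
S(\ell)=w^2\sum p_ib_i^{-2}=p_1e^{-2p_2\ell/m}+p_2e^{2p_1\ell/m}.
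\]
This function is strictly convex, with $S(0)=m$, $S'(0)=0$ and
$S''(0)=4k$. Subtracting the two equations \eqref{ri} gives
\begin{equation}\label{ell}
\ell''+\xi\ell'=b_1^{-2}-b_2^{-2}=-\frac{S'(\ell)}{2kw^2}.
\end{equation}
On $[\delta,r_0]$ put $t=\int_\delta^rdr/w$, and let a dot denote $d/dt$.
With
\[
\gamma=(m-1)w'-w\phi,\qquad E=S(\ell)-m+k\dot\ell^2,
\]
equations \eqref{ell} and \eqref{gauss} become
\begin{equation}\label{osc}
\ddot\ell+\gamma\dot\ell+\frac{S'(\ell)}{2k}=0,\qquad
m(m-1)w'^2=m+E+w^2(2\rho_0-R).
\end{equation}
By Lemma \ref{core} we have on this interval, with constants independent
of $r_0$,
\[
cr\leq w\leq Cr,\qquad w'>0,\qquad|\ell|+|\dot\ell|\leq C .
\]
So $E$ is bounded and comparable to $\ell^2+\dot\ell^2$, and
$\ell S'(\ell)\geq c\ell^2$. Let $\gamma_0=\sqrt{m-1}$. Since $Rc$ is
bounded, the second equation in \eqref{osc} gives
\begin{equation}\label{gam}
w'=\gamma_0^{-1}\sqrt{1+E/m}+O(r_0^2),\qquad
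\gamma=\gamma_0\sqrt{1+E/m}+O(r_0^2).
\end{equation}
For small $r_0$ we thus have $1\leq\gamma\leq C$. Now
\[
\dot E=-2k\gamma\dot\ell^2,\qquad
\frac d{dt}(\ell\dot\ell)=\dot\ell^2-\gamma\ell\dot\ell
-\frac{\ell S'(\ell)}{2k}\leq C\dot\ell^2-c\ell^2 .
\]
For a small constant $\beta>0$, the function $E+\beta\ell\dot\ell$ is
therefore comparable to $E$ and has derivative at most $-cE$. Hence
$E\leq Ce^{-ct}$.

To improve the rate let $Q=\dot\ell^2+\gamma_0\ell\dot\ell+2\ell^2$. This
form is positive definite, as $\gamma_0^2\leq7$. By \eqref{osc} and
\eqref{gam} we can write $\ddot\ell=-\gamma_0\dot\ell-2\ell+h$ with
$|h|\leq C(\sqrt E+r_0^2)\sqrt Q$. Then
$\dot Q=-\gamma_0Q+(2\dot\ell+\gamma_0\ell)h$. Since $\dot w=ww'$,
\[
\frac d{dt}\big(w^{5/2}Q\big)\leq
\Big(\frac5{2\gamma_0}-\gamma_0+Cr_0^2+C\sqrt E\Big)w^{5/2}Q .
\]
We have $\gamma_0^2=m-1\geq3$, so we may fix $r_0$ so small that the
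first three terms in the bracket have a negative sum. As
$\int\sqrt E\,dt\leq C$, Gronwall's inequality gives
$w^{5/2}Q\leq C\delta^{5/2}$. This is \eqref{d1}.

Next let $r_2\geq1$ be a large constant. By Lemma \ref{conv}, on
$[r_0,r_2]$ we may regard \eqref{ell} as a homogeneous linear equation
for $\ell$ whose coefficients are bounded independently of $j$. So
\begin{equation}\label{mid}
|\ell|+|\ell'|\leq C(r_2)\,\delta^{5/4}\qquad\text{on }[r_0,r_2].
\end{equation}
On $[r_2,\infty)$ put $X=\rho_1-\rho_2$, and let $N$ be the supremum of
$|\ell|+|X|$, which is finite. By \eqref{sys},
\[
D\ell=-X,\qquad DX=uX-(G_1-G_2).
\]
Since $A_1/A_2=e^{-2\ell}$ and $P_1-P_2=-X$, Lemma \ref{conv} gives
$|G_1-G_2|\leq CN$ and $Du\geq u/2$, with $C$ independent of $r_2$. By
\eqref{obs} and \eqref{int}, applied on $[r_2,\infty)$,
\[
|X|\leq CN/u,\qquad |\ell|\leq|\ell(r_2)|+CN/u(r_2).
\]
Fixing $r_2$ large we get $N\leq2|\ell(r_2)|$. Together with \eqref{mid}
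this proves \eqref{d2}.
\end{proof}

We can now complete the estimates.

\begin{proof}[Proof of Theorem \ref{est}]
Fix $r_0$ as in Lemma \ref{decay}. The bounds on $Rc$ and $Rm$ follow
from Lemma \ref{core} on $[0,r_0]$, and from \eqref{limit} and
\eqref{rm} on $[r_0,\infty)$. Since $f=\phi^2+R$, Lemma \ref{conv} also
bounds the weighted volume of $\{1\leq r\leq2\}$ from below, so
$\mu\geq-C$. It remains to estimate $R$.

By \eqref{ri} we have $\rho_0=R-\frac m2+\phi H$. Differentiate this,
using $R'=2\rho_0\phi$, $\phi'=\frac12-\rho_0$ and
$H'=-\rho_0-H^2/m-k\ell'^2$. The result is
\[
\rho_0'=(\phi-H)\rho_0+\frac Hm(R-\rho_0)-k\phi\ell'^2 .
\]
With $\Omega=w^{m+1}e^{-f}$ this becomes
\[
(\Omega\rho_0)'=\Omega\Big(\frac{HR}m-k\phi\ell'^2\Big)
\geq-k\,\Omega\,\phi\,\ell'^2\qquad\text{on }(0,r_0].
\]
On $(0,\delta]$, Lemma \ref{core} gives
$\Omega\phi\ell'^2\leq C\delta^{p_2+1}r^{p_1-1}$. On $[\delta,r_0]$,
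\eqref{d1} gives $\Omega\phi\ell'^2\leq C\delta^{5/2}r^{m-5/2}$, and there
$\Omega\geq cr^{m+1}$. Integrating from $0$ we find
\begin{equation}\label{low}
\rho_0\geq-C(\delta/r)^{5/2}\qquad\text{on }[\delta,r_0].
\end{equation}
Since $R'=2\rho_0\phi$ and $\rho_0$ is bounded, it follows that for
$r\leq r_0$
\begin{equation}\label{in}
R(r)\leq R(r_0)+C\int_0^\delta s\,ds
+C\int_\delta^\infty s\,(\delta/s)^{5/2}ds\leq R(r_0)+C\delta^2 .
\end{equation}

On $[r_0,\infty)$ we compare $R$ with $\psi=\delta^2e^{-f}$. Note that
\[
(R-\psi)'=\phi\,(2\rho_0+\psi),\qquad
\triangle_f\psi=\psi\big(|\nabla f|^2+f-\tfrac n2\big)
\leq2f\psi\leq\delta^2 .
\]
Suppose $R-\psi$ is positive somewhere on $[r_0,\infty)$. It tends to
zero at infinity, and by \eqref{low} its derivative at $r_0$ is positive
for large $j$. So it attains its maximum at an interior point. At this
point $\rho_0=-\psi/2$ and $\triangle_fR\leq\delta^2$. Now
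\[
|Rc|^2=\rho_0^2+\frac{(R-\rho_0)^2}m+k(\rho_1-\rho_2)^2,
\]
so \eqref{id}, \eqref{d2} and $m\geq4$ give, at the maximum,
\[
R\leq\delta^2+2|Rc|^2\leq\delta^2+R^2+C\delta^{5/2}.
\]
Since $\sup R\to0$ and $\delta\to0$, we get $R\leq2\delta^2$ at that
point for large $j$. In all cases, then, $R\leq3\delta^2$ on
$[r_0,\infty)$. By \eqref{in}, $R\leq C\delta^2$ everywhere.
\end{proof}

\begin{remark}
The dimension enters through the inequality $m-1=n-2>2$. It allows an
exponent larger than $2$ in \eqref{d1}, and this makes the last integral
in \eqref{in} converge.
\end{remark}

\section{Proofs of Theorems \ref{main} and \ref{gap}}

The first theorem is a matter of choosing the spheres.

\begin{proof}[Proof of Theorem \ref{main}]
For $5\leq n\leq9$ apply Theorem \ref{est} with $p_1=n-3$ and $p_2=2$,
and take $j$ so large that $C\delta_j^2<\epsilon$. The resulting shrinker
is an asymptotically conical metric on $\mathbb R^{n-2}\times S^2$. It is
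not flat, because $\rho_2(0)=\frac12$. It satisfies
$\sup R\cdot\sup|Rm|\leq C\delta_j^2\cdot C\delta_j^{-2}$, as well as the
other stated bounds.

For $n\geq10$ take the product of a five dimensional example with the
Gaussian soliton $(\mathbb R^{n-5},|x|^2/4)$. This changes none of
$R$, $|Rc|$, $|Rm|$ and $\mu$.
\end{proof}

For the lower bound we use a Liouville theorem of Naber
\cite[Theorem 3(2)]{N}. It states that on a complete manifold with
bounded Ricci curvature and $Rc+\nabla^2f\geq\lambda g$, $\lambda>0$,
every function $v$ which is bounded above and satisfies
$\triangle_fv\geq0$ is constant.

\begin{proof}[Proof of Theorem \ref{gap}]
On a shrinker $\triangle_fR_{ij}=R_{ij}-2R_{ikjl}R_{kl}$, and hence
\[
\triangle_f|Rc|^2\geq2|Rc|^2-4K|Rc|^2 .
\]
By \eqref{id}, the bounded function $v=|Rc|^2-2KR$ satisfies
\[
\triangle_fv\geq2|Rc|^2-2KR\geq v .
\]
Let $\chi$ be a smooth convex function which vanishes on $(-\infty,0]$
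and has $\chi'>0$ on $(0,\infty)$. Then
$\triangle_f\chi(v)\geq\chi'(v)v\geq0$, so $\chi(v)$ is constant. It
follows that $\chi'(v)v=0$, that is, $v\leq0$.

If the shrinker is not flat, then $\sup|Rc|>\frac1{100n^2}$ by
\cite[Corollary 1]{MW}. Taking $K=\sup|Rm|$ gives the second statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \cite{MW}, a nonflat shrinker has $\sup|Rm|\geq c(n)>0$. So for
$\theta\geq1$ the infimum is positive by Theorem \ref{gap}. For
$\theta<1$ the examples of Theorem \ref{main} satisfy
$\sup R\cdot(\sup|Rm|)^\theta\leq C^\theta\epsilon^{1-\theta}$, which
tends to zero with $\epsilon$.
\end{proof}

\begin{remark}
All three curvature estimates in Theorem \ref{est} have the right order.
At $r=0$ we have $\sigma_2=\delta^{-2}$ and $\rho_2=\frac12$, and then
Theorem \ref{gap} gives $R(0)\geq c\delta^2$.
\end{remark}

\end{document}
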